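\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{{\rm tr\,}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\qi{{\bf i}}
\def\qj{{\bf j}}
\def\qk{{\bf k}}
\newcommand{\sect}[1]{\vspace{0.5cm}\noindent{\bf #1}\vspace{0.5cm}\par\noindent}

\begin{document}
\renewcommand{\arraystretch}{1.5}

\centerline{\bf Intersecting Non-Threshold Branes}
\centerline{\bf and New Fractions of Supersymmetry}
\vspace{1.5truecm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\vspace{.5truecm}
The basic branes of matrix theory correspond to half-supersymmetric
non-threshold states of the $d=11$ supersymmetry algebra. We determine all
fractions of supersymmetry that any number of these states can preserve, at
arbitrary relative spatial orientation. They are $n/32$ with
$n=0,1,\ldots,10,12,16$. The fractions $\frac7{32}$, $\frac9{32}$,
$\frac5{16}$ and $\frac38$ appear to be new for intersecting branes. Two branes
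suffice for $\frac7{32}$ and $\frac38$, while $\frac5{16}$ takes three and
$\frac9{32}$ takes four. All four require constituents with different
longitudinal directions.

\newpage

\sect{1.\ Introduction}%
The matrix model of $M$-theory \cite{BFSS} contains membranes, and higher
branes made of stacks of membranes \cite{BSS}. De Roo, Panda and van der Schaar
\cite{dRPS} showed that supersymmetric pairs of these objects preserve
$n=2,4,6,8$ or $16$ of the 32 supercharges. They also identified the basic
branes $W$, $M2$, $M5$, $M6$ and $M9$ with half-supersymmetric states of the
$d=11$ supersymmetry algebra, whose charges obey certain product relations.

A longer list is known from branes at angles \cite{BDL,GGPT}. Ohta and Townsend
\cite{OT} found that two static fivebranes preserve
\begin{equation}
\label{old}
 n=0,\,1,\,2,\,3,\,4,\,5,\,6,\,8\ {\rm or}\ 16
\end{equation}
supercharges, and that each value occurs. Later work on moving and multiple
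fivebranes \cite{AFSS,JMF} gave no further values. It was pointed out in
\cite{JMF} that fivebranes allow nothing between $\frac14$ and $\frac12$, which
leaves $\frac7{32}$ as the one missing fraction. Gauntlett and Hull \cite{GH}
record the same list (\ref{old}) for intersecting branes in general. They
observe that the algebra admits charges with any $n$, but their examples with
enhanced supersymmetry need an energy below the sum of the energies of the
constituents. Twelve supercharges do occur in backgrounds of other kinds, such
as flux compactifications \cite{FP}.

In this note we take any number of the basic branes of \cite{dRPS} and rotate
each of them independently in the ten spatial dimensions. Energies and charges
are simply added. We prove the following statements.
\begin{itemize}
\item[(I)] The possible numbers of supercharges are exactly
 $n=0,1,\ldots,10,12,16$.
\item[(II)] Pairs give exactly $n=0,1,\ldots,8,12,16$. The least number of
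 branes is three for $n=10$, and four for $n=9$.
\item[(III)] If every brane has positive longitudinal momentum, as the states
 of matrix theory do, the possible numbers are exactly $n=0,1,\ldots,8,16$.
 Two $M9$ suffice for $n=7$.
\item[(IV)] If all branes have the same longitudinal direction, the possible
 numbers are exactly those in (\ref{old}).
\end{itemize}
To our knowledge, none of the values $n=7,9,10,12$ has been obtained before from
an intersection of half-supersymmetric branes. Our constituents are bound
states, so there is no conflict with the results on pure fivebranes. Statement
(IV) is essentially known (compare \cite{BLP}). We include it because it
explains why the new values were not seen in the matrix model.

The basic branes are defined in Section 2, and the new fractions are
constructed in Section 3. Sections 4 and 5 treat general pair and multiple
intersections, and complete the proof of (I) and (II). Statements (III) and
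(IV) are proved in Section 6. As in Section 4 of \cite{dRPS}, we work throughout
with the supersymmetry algebra.

\sect{2.\ Basic branes and residual supersymmetry}%
We use real $32\times32$ Dirac matrices. The matrix $\Gamma_0$ is antisymmetric
with square $-1$, and $\Gamma_1,\ldots,\Gamma_9,\Gamma_\natural$ are symmetric
with square $1$. For a spatial vector $v$ we write $\Gamma_v=v^i\Gamma_i$.

A {\it basic brane} is specified by an energy $m>0$, a spatial unit vector $e$
(its longitudinal direction), and a generator of rotations of $e^\perp$,
$$
 A=\sum_{i=1}^4\theta_i\,\Gamma_{a_i}\Gamma_{b_i}\,.
$$
Here $a_i,b_i$ are eight orthonormal vectors in $e^\perp$. The charges of the
brane are defined by
\begin{equation}
\label{basic}
 \{Q,Q\}=m\big(1-\Gamma(e,A)\big)\,,\qquad
 \Gamma(e,A)=\Gamma_0\Gamma_e\exp(\Gamma_eA)\,.
\end{equation}
This is the exponential form of the D-brane projector found in \cite{BKOP},
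with $e$ as the eleventh direction. Since $\Gamma_eA$ is antisymmetric and
anticommutes with $\Gamma_0\Gamma_e$, the matrix $\Gamma(e,A)$ is symmetric,
traceless and of square one. Its $+1$ eigenspace $\Delta(e,A)$ consists of the
16 preserved supersymmetries.

Expanding the exponential gives a momentum $P$ along $e$, and membrane,
fivebrane, sixbrane and ninebrane charges $Z_2,Z_4,Z_6,Z_8$. (For the last two
see \cite{Hull}.) For $P\neq0$ they are
\begin{equation}
\label{charges}
 P=m\prod_{i=1}^4\cos\theta_i\,,\qquad Z_{2,i}=P\tan\theta_i\,,\qquad
 Z_{2p,\,i_1\ldots i_p}=P^{1-p}Z_{2,i_1}\cdots Z_{2,i_p}\,.
\end{equation}
These are the relations of \cite{dRPS}. Their $W$, $M2$, $M5$, $M6$ and $M9$
are the states with $P>0$ and with $0,1,2,3$ and $4$ nonzero membrane charges.
The definition (\ref{basic}) also covers the limiting states with $P=0$. Two of
these will be needed:
\begin{itemize}
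\item the pure fivebrane, with $\theta_i=(\frac\pi2,\frac\pi2,0,0)$;
\item the bound state of a fivebrane and a Kaluza-Klein monopole, with
 $\theta_i=(\frac\pi2,\frac\pi2,\theta,0)$. This is the lift of the $D4$-$D6$
 bound state, and it is a known solution of $d=11$ supergravity \cite{CP}.
\end{itemize}

For an intersection, $\{Q,Q\}$ is a sum of matrices (\ref{basic}). Each term is
positive semi-definite, so the number of preserved supercharges is
\begin{equation}
\label{n}
 n=\dim\bigcap_j\Delta(e_j,A_j)\,,
\end{equation}
whatever the energies $m_j$.

We will also use a sixteen-component notation. Let $S_\pm$ be the eigenspaces
$\Gamma_e=\pm1$. For $v\in e^\perp$, the matrices $\gamma_v=\Gamma_0\Gamma_v$ act
on $S_+$ as symmetric nine-dimensional Dirac matrices, with
$\gamma_v\gamma_w=\Gamma_v\Gamma_w$. We regard $Spin(9)$ as a subgroup of
$SO(S_+)$. It consists of the matrices $\exp A$. It contains $\pm\gamma_v$ for
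each unit $v$, because the product of all nine $\gamma$'s is $\pm1$. From
(\ref{basic}),
\begin{equation}
\label{graph}
 \Delta(e,A)=\{\,\epsilon+\Gamma_0\exp(A)\,\epsilon\ :\ \epsilon\in S_+\}\,.
\end{equation}

For $\epsilon\in S_+$ define the vector $K(\epsilon)\in\R^9$ by
$v\cdot K(\epsilon)=\epsilon^T\gamma_v\epsilon$. We need three facts (see
\cite{Harvey} for the standard material on spinors).
\begin{itemize}
\item[(a)] The Fierz identity gives $|K(\epsilon)|=|\epsilon|^2$. If
 $U\in Spin(9)$ covers $R\in SO(9)$, then $K(U\epsilon)=RK(\epsilon)$, and $U$
 commutes with $\gamma_v$ whenever $Rv=v$.
\item[(b)] If $E\subset S_+$ has dimension at least 9, then $K$ maps the unit
 sphere of $E$ onto the unit sphere of $\R^9$. Indeed, for each unit $v$ the
 space $E$ meets the eight-dimensional space $\gamma_v=1$, on which
 $K(\epsilon)=|\epsilon|^2v$.
\item[(c)] If $E$ is invariant under $\gamma_v$ for two, three or four
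 orthonormal vectors $v$, then $\dim E$ is divisible by 2, 4 or 8,
 respectively. The reason is that these $\gamma_v$ generate the $2\times2$ real,
 complex or quaternionic matrices.
\end{itemize}

\sect{3.\ Intersections with new fractions}%
All four new fractions can be obtained from fivebrane-monopole bound states.
Define
$$
 \Gamma_*=\Gamma_{012345}\,,\qquad \Pi=\tfrac12(1+\Gamma_\natural)\,,\qquad
 J_l=\Gamma_l\Gamma_{l+5}\quad(l=1,\ldots,4)\,.
$$
The $J_l$ square to $-1$, commute with each other, and anticommute with
$\Gamma_*$. The matrix $\Gamma_\natural$ commutes with all of these.

Take $e$ along a direction $k\le4$, let $(k,a,b,c,d)$ be an even permutation of
$(1,\ldots,5)$, and set
$$
 A=\tfrac\pi2(\Gamma_{ab}+\Gamma_{cd})+\tfrac\beta2\,\Gamma_{k+5}\Gamma_\natural\,.
$$
Then $\Gamma(e,A)=\Gamma_*\exp(\frac\beta2J_k\Gamma_\natural)$. Rotating this
brane in the planes $(l,l+5)$ adds arbitrary multiples of the $J_l$ to the
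exponent. Hence
\begin{equation}
\label{Y}
 \Gamma_*\exp Y\,,\qquad Y=\sum_{l=1}^4\alpha_lJ_l+\beta J_k\Pi\,,
\end{equation}
is a basic brane for all $\alpha_l$, $\beta$ and $k$. It acts like a pure
fivebrane on each eigenspace of $\Gamma_\natural$, but the two fivebranes differ
by a rotation through $\beta$.

To count supercharges we diagonalise over the complex numbers, as in \cite{OT}:
$J_l=i\sigma_l$ and $\Gamma_\natural=\tau$, with $\sigma_l,\tau=\pm1$. Every
product of distinct matrices among these five is traceless, so each of the 32
sign choices occurs once. Let $\chi$ be the corresponding eigenvector, with
$Y\chi=iy(\sigma,\tau)\chi$. Then $\Gamma_*\chi$ has signs $(-\sigma,\tau)$. In
the plane spanned by $\chi$ and $\Gamma_*\chi$, the brane (\ref{Y}) preserves
just the multiples of $\chi+\exp(iy)\Gamma_*\chi$. For several branes $Y_j$ it
follows that
\begin{equation}
\label{count}
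 n=\tfrac12\,\#\{(\sigma,\tau):\ \mbox{all $y_j(\sigma,\tau)$ agree modulo $2\pi$}\}\,.
\end{equation}

Fix any angle $0<\alpha<\pi/2$, and consider the pair
\begin{equation}
\label{seven}
 Y_1=\alpha(J_1+J_3\Pi)\,,\qquad Y_2=\alpha(J_2+J_4\Pi)\,.
\end{equation}
For $\tau=-1$ the condition is $\sigma_1=\sigma_2$, with 8 solutions. For
$\tau=1$ it is $\sigma_1+\sigma_3=\sigma_2+\sigma_4$, with 6 solutions. This pair
therefore preserves $n=4+3=7$ supercharges. Unequal counts for the two
ten-dimensional chiralities are also the origin of the $\frac5{32}$ solutions
of \cite{PT}.

Next consider $r\le4$ branes with
\begin{equation}
\label{high}
 Y_j=\alpha J_j\Pi\,,\qquad j=1,\ldots,r\,.
\end{equation}
For $\tau=-1$ there is no condition, and for $\tau=1$ we need
$\sigma_1=\cdots=\sigma_r$. Thus $n=8+2^{4-r}$. The results are collected in
Table 1.

$$
\begin{array}{|c|c||c|c|}
\hline
\mbox{Configuration}&\mbox{Branes}&n&\mbox{SUSY}\\
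\hline\hline
(\ref{seven})&2&4+3&7/32\\
(\ref{high})&2&8+4&3/8\\
(\ref{high})&3&8+2&5/16\\
(\ref{high})&4&8+1&9/32\\
\hline
\end{array}
$$
{\scriptsize\noindent Table 1.\ {\bf Intersections of fivebrane-monopole bound
states.} The two terms in $n$ count supercharges with $\Gamma_\natural=-1$ and
$\Gamma_\natural=+1$.\par}
\vspace{5mm}

Pure fivebranes are basic branes, so pairs also give all values in (\ref{old}).
This proves the existence part of (I) and (II).

\sect{4.\ Pair intersections}%
We now show that two basic branes with $\Delta\neq\Delta'$ and $n\geq9$ have
$n=12$. Here $\Delta=\Delta(e,A)$ and $\Delta'=\Delta(e',A')$.

Suppose first that $e'=\pm e$. We may take $e'=e$, because
$\Gamma(-e,A)=\Gamma(e,\pi\Gamma_{a_1}\Gamma_{b_1}-A)$. By (\ref{graph}), $n$ is
the dimension of the space fixed by $g=\exp(-A)\exp(A')$. If $n\geq9$, then (a)
and (b) show that $g$ covers the identity rotation. So $g=\pm1$, and since $g$
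fixes a spinor, $g=1$ and $\Delta=\Delta'$.

We can therefore assume that $e'=e\cos2\phi+f\sin2\phi$, where $f$ is a unit
vector orthogonal to $e$ and $0<\phi<\pi/2$. Write a 32-component spinor as
$\epsilon_1+\Gamma_f\epsilon_2$ with $\epsilon_1,\epsilon_2\in S_+$, and put
$$
 \epsilon(\psi)=\epsilon_1\cos\psi+\epsilon_2\sin\psi\,.
$$
By (\ref{graph}), the first brane imposes $\epsilon_2=U\epsilon_1$, where
\begin{equation}
\label{U}
 U=-\gamma_f\exp A\in Spin(9)\,.
\end{equation}
The second brane is the image, under the rotation $\exp(\phi\Gamma_f\Gamma_e)$,
of a brane with longitudinal direction $e$. Let $U'$ be the matrix (\ref{U}) of
that brane. The rotation sends $(\epsilon_1,\epsilon_2)$ to
$(c\epsilon_1-s\epsilon_2,\,s\epsilon_1+c\epsilon_2)$, with $c=\cos\phi$ and
$s=\sin\phi$. The two supersymmetry conditions are thus
\begin{equation}
\label{pair}
 \epsilon(\tfrac\pi2)=U\epsilon(0)\,,\qquad
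 \epsilon(\phi+\tfrac\pi2)=U'\epsilon(\phi)\,.
\end{equation}
Any two elements $U,U'$ of $Spin(9)$ can occur. (These are the conditions for
two type IIB branes in different $SL(2,\R)$ frames, as one expects from the
duality used in \cite{GGPT}.) Expressing everything in terms of
$\epsilon(\phi)$ gives
\begin{equation}
\label{M}
 n=\dim\ker M\,,\qquad M=c\,(U-U')-s\,(1+UU')\,.
\end{equation}

In general $U$ and $U'$ do not commute, and the method of Section 3 does not
apply. We study instead the rotations $R,R'$ that they cover. Let
$E\subset S_+$ be the space of components $\epsilon_1$ of spinors in
$\Delta\cap\Delta'$, and assume $9\le n=\dim E\le15$.

\medskip
\noindent{\it Step 1: the norm of $\epsilon(\psi)$ is independent of $\psi$.}
For a spinor in $\Delta\cap\Delta'$, the function $|\epsilon(\psi)|^2$ has the form
$\lambda+\mu\cos2\psi+\nu\sin2\psi$. Since $U$ and $U'$ are orthogonal,
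(\ref{pair}) gives $\mu=0$ and $\mu\cos2\phi+\nu\sin2\phi=0$. Hence $\mu=\nu=0$.
Differentiating with respect to $\psi$ gives
$\epsilon(\psi)^T\epsilon(\psi+\frac\pi2)=0$, and in particular
\begin{equation}
\label{null}
 \epsilon(0)^TU\epsilon(0)=0\,,\qquad \epsilon(\phi)^TU'\epsilon(\phi)=0\,.
\end{equation}
Let $\Sigma$ be the sphere $|\epsilon(\psi)|=1$ in $\Delta\cap\Delta'$. For each
$\psi$, the linear map from $\Delta\cap\Delta'$ to $\epsilon(\psi)$ is injective.
By (b), the vector $K_\psi=K(\epsilon(\psi))$ therefore maps $\Sigma$ onto the
unit sphere of $\R^9$.

\medskip
\noindent{\it Step 2: $R$ and $R'$ have the same $-1$ eigenspace.}
We can write
$$
 K_\psi=h+b\cos2\psi+\tilde b\sin2\psi\,,
$$
where $h,b,\tilde b$ are vector-valued functions on $\Sigma$. By (a) and
(\ref{pair}),
\begin{equation}
\label{h}
 2h=(1+R)K_0=(1+R')K_\phi\,.
\end{equation}
By Step 1, the span $V$ of the values of $h$ equals both the image of $1+R$ and
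the image of $1+R'$. So $V^\perp$ is the $-1$ eigenspace of both rotations.

\medskip
\noindent{\it Step 3: $R$ and $R'$ have the same fixed space $L$.}
On $V$ define the antisymmetric matrices
$$
 F=\frac{1-R}{1+R}\,,\qquad F'=\frac{1-R'}{1+R'}\,,\qquad
 \tilde F=\frac{F'-F\cos2\phi}{\sin2\phi}\,.
$$
Let a superscript $V$ denote orthogonal projection. Equation (\ref{h}) says that
$K_0^V=(1+F)h$ and $K_\phi^V=(1+F')h$. Hence $b^V=Fh$ and
$\tilde b^V=\tilde Fh$, and for all $\psi$
$$
 K_\psi^V=(1+F_\psi)h\,,\qquad F_\psi=F\cos2\psi+\tilde F\sin2\psi\,.
$$
By Step 1, the convex hull of $K_\psi^V(\Sigma)$ is the unit ball of $V$. The
convex hull of $h(\Sigma)$ is therefore the ellipsoid
$$
 \{\,v\in V:\ v^T(1-F_\psi^2)\,v\le1\,\}\,.
$$
But $h$ does not depend on $\psi$, so neither does $F_\psi^2$. This means that
\begin{equation}
\label{quat}
 F^2=\tilde F^2=F'^2\,,\qquad F\tilde F+\tilde FF=0\,.
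\end{equation}
In particular $\ker F=\ker F'$, and these kernels are the fixed spaces of $R$
and $R'$. Their common dimension $\dim L$ is odd, since $R\in SO(9)$. For
$v\in L$ the matrix $\gamma_v$ commutes with $U$ and $U'$, and so it preserves
$E$.

\medskip
\noindent{\it Step 4: $\dim L\neq1$.}
Suppose that $L$ is spanned by a unit vector $v$. By (\ref{quat}), $F$ and
$\tilde F$ generate the quaternions on each eigenspace of $F^2$ with nonzero
eigenvalue. These eigenspaces have dimensions divisible by four. Together with
$V^\perp$ they make up the eight-dimensional space $v^\perp$, so $\dim V^\perp$
is also divisible by four. The rotation angles of $R$ are thus
$\beta_1,\beta_1,\beta_2,\beta_2$, with $0<\beta_i\le\pi$.

Call the two eigenspaces of $\gamma_v$, in a suitable order, $S_{\rm I}$ and
$S_{\rm II}$. Up to a common sign, $\frac12(U+U^T)$ has the following eigenvalues,
with multiplicities in brackets:
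\begin{eqnarray*}
 S_{\rm I}:&&1\ [4]\,,\quad\cos(\beta_1-\beta_2)\ [2]\,,\quad
   \cos(\beta_1+\beta_2)\ [2]\,,\\
 S_{\rm II}:&&\cos\beta_1\ [4]\,,\quad\cos\beta_2\ [4]\,.
\end{eqnarray*}
The space $E$ splits accordingly as $E_{\rm I}\oplus E_{\rm II}$. By
(\ref{null}), it has zero intersection with any subspace on which $U+U^T$ is
definite. Hence $\dim E_{\rm I}\le4$, so $\dim E_{\rm II}\ge5$, and this forces
$\beta_1=\beta_2=\pi/2$. But then $U+U^T$ is definite on six dimensions of
$S_{\rm I}$. So $\dim E_{\rm I}\le2$ and $\dim E_{\rm II}\ge7$.

On $S_{\rm II}$ we now have $U^2=-1$. The same holds for $U'$. Indeed, $U'$ acts
there as an element of $SO(8)$, so the eigenvalues of $U'+U'^T$ come in equal
pairs. By (\ref{null}) its quadratic form vanishes on a seven-dimensional
subspace, so they are all zero. Consequently, on $S_{\rm II}$,
$$
 M=(c+sU)(U-U')\,.
$$
The first factor is invertible. Thus $U^{-1}U'$ acts on $S_{\rm II}$ as an
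element of $SO(8)$ fixing seven dimensions, which must be the identity.

An element of $Spin(8)$ that is trivial on a half-spin representation is
central. Hence $R'=\pm R$ on $v^\perp$. There $R^2=-1$, so $F=-R$ and
$F'=-R'=\pm F$. This makes $\tilde F$ a multiple of $F\neq0$, which contradicts
(\ref{quat}).

\medskip
By (c), $\dim L\geq5$ would make $n$ divisible by 8, which is impossible for
$9\le n\le15$. So $\dim L=3$, and $n$ is divisible by 4. We have shown that
\begin{equation}
\label{twelve}
 9\le n\le15\quad\Longrightarrow\quad n=12\,,\quad\dim L=3\,,\quad
 \gamma_vE\subset E\ \ \mbox{for all $v\in L$}\,.
\end{equation}

\sect{5.\ Multiple intersections}%
The space $L$ in (\ref{twelve}) is almost determined by the first brane alone.
Let $R_A$ be the rotation covered by $\exp A$, and let $L_0$ be its $-1$
eigenspace. The rotation angles of $R_A$ are $2\theta_i$, so
\begin{equation}
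\label{L0}
 \dim L_0=2\,\#\{i:\ \cos\theta_i=0\}\,.
\end{equation}
By (\ref{U}) we have $R=-r_fR_A$, where $r_f$ is the reflection that reverses
$f$. It follows that $L\cap f^\perp=L_0\cap f^\perp$. This subspace has
codimension at most one in both $L$ and $L_0$. Since $\dim L=3$ and $\dim L_0$
is even, there are just two possibilities:
\begin{equation}
\label{alt}
 \dim L_0=2\ \mbox{ and }\ L_0\subset L\,,\qquad\mbox{or}\qquad
 \dim L_0=4\ \mbox{ and }\ L\subset L_0\,.
\end{equation}

Now take any intersection with $9\le n\le15$. Single out one brane $(e,A)$, and
discard all others that preserve the same space $\Delta(e,A)$. By
(\ref{twelve}), each remaining brane defines a twelve-dimensional space
$E_j\subset S_+$ and a three-dimensional space $L_j\subset e^\perp$. Moreover
$n=\dim\bigcap_jE_j$.

In either case of (\ref{alt}), any two spaces $L_j$ and $L_k$ share a two-plane.
By (c), the dimension of $E_j\cap E_k$ is then even. So three branes cannot give
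$n=9$. Furthermore, either all $E_j$ coincide and $n=12$, or two of them differ
and $n\le10$. This excludes $n=11,13,14,15$ for any number of branes.

Together with Section 3, this proves (I) and (II). Table 2 compares the result
with the earlier ones.

$$
\begin{array}{|l||l|}
\hline
\mbox{Configurations}&\mbox{Nonzero values of $n$}\\
\hline\hline
\mbox{Pairs in the matrix model \cite{dRPS}}&2,\,4,\,6,\,8,\,16\\
\mbox{Pairs of pure fivebranes \cite{OT}}&1,\ldots,6,\,8,\,16\\
\hline
\mbox{Two basic branes}&1,\ldots,8,\,12,\,16\\
\mbox{At most three basic branes}&1,\ldots,8,\,10,\,12,\,16\\
\mbox{Any number of basic branes}&1,\ldots,10,\,12,\,16\\
\hline
\end{array}
$$
{\scriptsize\noindent Table 2.\ {\bf Numbers of preserved supercharges.} In the
last three rows every listed value occurs, and no other nonzero value does.\par}

\sect{6.\ Relation with the matrix model}%
The states of matrix theory have $P>0$. If a brane takes part in an intersection
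with $9\le n\le15$, then (\ref{L0}) and (\ref{alt}) show that one of its
$\cos\theta_i$ vanishes, so $P=0$. A single constituent with $P\neq0$ therefore
forces $n\le8$ or $n=16$.

The value $n=7$, on the other hand, does occur with $P>0$. Take $\phi=\pi/4$ in
(\ref{M}), and choose $U,U'$ in a subgroup $Spin(4)\cdot Spin(4)$ that fixes $f$.
Under this subgroup, $S_+$ is a sum of four copies $\HH_{ab}$ of the quaternions,
$a,b=1,2$. We label them so that $\gamma_f=(-1)^{a+b}$. Four unit quaternions
$(u_1,u_2;q_1,q_2)$ define the group element that acts on $\HH_{ab}$ by
$x\mapsto u_axq_b$. We choose
$$
 U=(u,\qi\,;\,\qi,1)\,,\qquad U'=(u',\qi\,;\,\qj,1)\,,\qquad
 u=\frac1{\sqrt2}+\frac{\qj-\qi}2\,,\qquad u'=\frac{1-\qk}{\sqrt2}\,.
$$
Then $uu'=\frac12(1-\qk)-\qi/\sqrt2$, and $\sqrt2M$ acts as follows.
\begin{itemize}
\item On $\HH_{22}$ it vanishes, which gives four supercharges.
\item On $\HH_{21}$ it is $x\mapsto\qi x(\qi-\qj)-x(1+\qk)$. The kernel is given
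 by $\qi x=-x\qi$, which gives two.
\item On $\HH_{12}$ it is left multiplication by $u-u'-1-uu'$. This quaternion
 has real part $-\frac32$, so there is no kernel.
\item On $\HH_{11}$ it is $x\mapsto ux\qi-u'x\qj-x+uu'x\qk$. The images of
 $1,\qi,\qj,\qk$ are
 $$
  0\,,\qquad-\sqrt2-\qi-\qj\,,\qquad\sqrt2-2\qj-\sqrt2\,\qk\,,\qquad
  -1+\sqrt2\,\qi-\qk\,.
 $$
 The last three are linearly independent, which gives one supercharge.
\end{itemize}
The total is $n=7$. The map $x\mapsto uxq$ has trace
$4\,{\rm Re}\,u\,{\rm Re}\,q$, so by (\ref{charges}) and (\ref{U})
$$
 \frac Pm=\frac1{16}\tr\exp A=-\frac1{16}\tr(\gamma_fU)=\frac1{4\sqrt2}\,.
$$
Only the ninebrane term in $\exp A$ contributes to
$\tr(\gamma_f\exp A)=-\tr U=-2\sqrt2$, so the ninebrane charge is nonzero. Both
traces have the same values for $U'$. Each constituent is thus an $M9$ of
\cite{dRPS}, and their longitudinal directions are orthogonal.

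Finally, suppose that all branes have the same $e$. By (\ref{graph}), $n$ is the
dimension of the space $E\subset S_+$ fixed by all $g_j=\exp(-A_1)\exp(A_j)$. We
saw in Section 4 that $n\le8$ or $n=16$. Suppose that $n=7$. Every vector
$K(\epsilon)$ with $\epsilon\in E$ is fixed by all $g_j$, so the corresponding
$\gamma$-matrix preserves $E$. By (c), these vectors lie on a single line. By (a)
and continuity, $K$ takes one value $v$ on the unit sphere of $E$. So $E$ lies in
the space $\gamma_v=1$. On that space the $g_j$ act as elements of $SO(8)$
fixing seven dimensions. They then fix all eight, a contradiction.

The other values in (\ref{old}) do occur with a common $e$. For $0\le n\le6$,
take the subalgebra $so(8-n)$ of $spin(8)$ that annihilates $n$ spinors of one
chirality. By triality it acts on the other chirality through spinor
representations, and annihilates nothing there. For $n=8$ take the algebra
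spanned by $\gamma_{12}+\gamma_{34}$. In each case let $A_1=0$, and let the
other $A_j$ be small multiples of a basis. All these branes have $P>0$. This
completes the proof of (III) and (IV).

Statement (IV) also covers static bosonic configurations of the matrix model
itself. Such a configuration preserves $\epsilon$ when
$i[X^a,X^b]\gamma_{ab}\epsilon$ is proportional to the unit matrix \cite{dRPS}.
The expectation values of $i[X^a,X^b]\gamma_{ab}$ in normalised states are
elements of $spin(9)$, and the condition says that their differences annihilate
$\epsilon$. Choosing $A_1=0$ and the other $A_j$ as small multiples of a basis of
these differences, we obtain an intersection with a common $e$ and the same $n$.
The new fractions therefore do not arise from static classical matrices. In
agreement with this, each brane in (\ref{seven}) carries fivebrane charge
transverse to the longitudinal direction of the other. That charge is absent
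from the matrix model algebra \cite{BSS}.

\sect{7.\ Conclusion}%
Intersections of the basic branes of matrix theory, at arbitrary spatial
orientation, preserve $n=0,\ldots,10,12$ or $16$ supercharges, and each of these
values occurs. In particular, a pair of non-threshold branes can preserve the
fraction $\frac7{32}$, and two distinct branes can share more than one quarter
of the supersymmetry. Both happen for a continuous range of angles and for
arbitrary positive energies of the constituents.

These are results about the supersymmetry algebra. The constituents in Table 1
are known supergravity solutions, but we have not constructed solutions for
their intersections. Such a construction would need a compact direction for
each monopole. We have also not included relative boosts beyond the momenta
already present in (\ref{basic}), and we do not know whether they allow
$n=11,13,14$ or $15$.

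\end{document}
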